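\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\bR{\mathbb{R}}
\def\bone{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}
\title{Ergodic BSDEs on Markov Chains:\\ an Exact Criterion for Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the countable state Markov chains for which ergodic backward stochastic differential equations are well posed. The rates may be unbounded, and no speed of mixing is assumed. For given Lipschitz and balance constants, every driver with bounded cost has a Markovian solution satisfying a transversality condition if and only if the corresponding perturbations of the chain are positive recurrent with tight invariant laws. The solution is then unique, and is the limit of the discounted and finite-horizon solutions. For bounded rates, tightness is automatic below the critical Lipschitz constant for positive recurrence. We extend the theorem of Cohen and Hu to uniformly ergodic chains with unbounded rates, and find the sharp bound on the Lipschitz constant under which geometric ergodicity is enough.
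\end{abstract}

\section{Introduction}

Control problems with a long-run average cost lead to an equation with two unknowns, a constant $\lambda$ and a relative value function. Ergodic backward stochastic differential equations (EBSDEs), introduced by Fuhrman, Hu and Tessitore \cite{FHT}, are a form of this equation in which the Hamiltonian need be neither convex nor concave. They are usually solved under hypotheses which make the forward process mix exponentially fast. See Debussche, Hu and Tessitore \cite{DHT}, Hu and Lemonnier \cite{HL} and, for path-dependent dynamics, Lin, Lise and Touzi \cite{LLT}. Related contraction estimates for nonlinear Markov semigroups are given by Zhao and Zhao \cite{ZZ}.

When the noise is a countable state Markov chain, Cohen and Hu \cite{CH} proved existence and uniqueness of bounded Markovian solutions. They assume that the chain is uniformly ergodic with bounded rates, and that the driver is Lipschitz and strictly balanced. They ask whether uniform ergodicity can be relaxed to geometric ergodicity, and whether balanced drivers can be allowed.

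In this paper we replace the hypotheses on the chain by a necessary and sufficient condition. A Lipschitz constant $c$ and a balance parameter $\gamma$ determine a family $\B(\gamma,c)$ of perturbations of the rate matrix. Our main result, Theorem \ref{thm:main}, says that the EBSDE is solvable for all drivers with these parameters precisely when the chains in $\B(\gamma,c)$ are positive recurrent with tight invariant laws. We verify this condition in three situations.
\begin{itemize}
\item The rates are bounded and each chain in $\B(\gamma,c')$ is positive recurrent, for some $c'>c$. No uniformity is assumed. For bounded rates, therefore, all the nonlinear equations are solvable if and only if each perturbed chain, taken by itself, is positive recurrent.
\item The chain is uniformly ergodic, with arbitrary rates, and $\gamma$ is bounded away from zero. This contains the theorem of \cite{CH}.
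\item The chain is geometrically ergodic, with arbitrary rates, and $\kappa c^2<\delta(A)$. Here $\delta(A)$ is the exponential rate of return to large finite sets, and $\kappa\in[1/2,1]$ is an explicit function of $\gamma$, which is best possible.
\end{itemize}
Both questions of \cite{CH} are thereby answered. Geometric ergodicity is neither necessary nor sufficient, and the last item says how far it can be used. A balanced driver may have no Markovian solution even on two states, but the balance may degenerate arbitrarily fast at infinity if $c^2<\delta(A)$.

The closest earlier work, apart from \cite{CH}, concerns Markov decision processes and games. Lyapunov conditions for the optimality equation go back to Hordijk \cite{Hordijk}; for games in continuous time see Guo and Hern\'andez-Lerma \cite{GH}. In discrete time, Cavazos-Cadena and Hern\'andez-Lerma \cite{CCHL} showed that Hordijk's condition is equivalent to several forms of uniform stability, and our auxiliary Theorem \ref{thm:lyap} is a counterpart of their result. Value iteration under that condition is studied in \cite{CCFG}, and necessary conditions for bounded solutions in \cite{CC}. In a general decision process, positive recurrence under each stationary policy is not enough, as an example of Fisher and Ross \cite{FR} shows. (For controlled diffusions, see Arapostathis and Borkar \cite{AB}.) What is new here, to our knowledge, is the necessity of tightness for solvability, and the three criteria above, which obtain it without assuming a common Lyapunov function.

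We proceed as follows. Section \ref{sec:disc} treats discounted and finite-horizon equations. Section \ref{sec:stable} concerns the perturbed chains only, and proves the three criteria. Section \ref{sec:EBSDE} contains the main theorem and the large time behaviour. Section \ref{sec:examples} gives examples, including those which show sharpness, and Section \ref{sec:conclusion} records what remains open.

\subsection{Introducing the chain and the drivers}

Let $X$ be an irreducible, non-explosive Markov chain on a countable set $\X$ with at least two points. It jumps from $x$ to $y\neq x$ at rate $a(x,y)$. We put $a(x,x)=0$, and assume that $a(x)=\sum_y a(x,y)$ is finite for each $x$. The rates are \emph{bounded} if $\sup_x a(x)<\infty$. Fix a state $x_0$ and finite sets $\X_n\uparrow\X$ containing it. Let $\tau$ be the hitting time of $x_0$, and $\sigma_n$ the exit time from $\X_n$. For a function $z$ on a countable set, $z\to\infty$ means that every set $\{z\le r\}$ is finite. For $z:\X\to\bR$ write
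\[\|z\|_x^2=\sum_y a(x,y)z(y)^2,\qquad \nabla_xz=z-z(x),\qquad Az(x)=\sum_y a(x,y)\nabla_xz(y),\]
and let $\D$ be the space of $z$ with $\|z\|_x<\infty$ for every $x$.

Given a predictable process $Z$ of functions on $\X$, with $\int_0^t\|\nabla_{X_s}Z_s\|^2_{X_s}ds<\infty$ a.s.\ for all $t$, let $\int Z\,dM$ be the compensated sum of the jumps $Z_s(X_s)-Z_s(X_{s-})$. The EBSDE, for $Y$ c\`adl\`ag and adapted, $Z$ as above and $\lambda\in\bR$, is
\begin{equation}\label{eq:EBSDE}
Y_t=Y_T+\int_t^T\big(f(X_{s-},Z_s)-\lambda\big)ds-\int_t^TZ_s\,dM_s,\qquad 0\le t\le T<\infty.
\end{equation}
Square integrability of the martingale term is discussed in Remark \ref{rem:L2}. A \emph{Markovian solution} is a pair $(v,\lambda)\in\D\times\bR$ such that $Y_t=v(X_t)$, $Z_t=v$ solves (\ref{eq:EBSDE}) from every initial state. Since $dv(X_t)=Av(X_t)dt+v\,dM_t$, this means exactly that
\[Hv=\lambda,\qquad\text{where }Hz(x):=Az(x)+f(x,z).\]
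We call $H$ the \emph{Hamiltonian}, and $g=f(\cdot,0)$ the \emph{cost}.

\begin{definition}\label{def:class}
Let $c>0$ and $\gamma:\X\to\,]0,1]$, and put $\gamma_*=\inf_x\gamma(x)$. Let
\[\Theta_x=\{\theta:\ \theta\ge\gamma(x)-1,\ \|\theta\|_x\le c\}.\]
A driver $f$ is \emph{of class $(\gamma,c)$} if, for each $x$ and all $z,z'$ with $\|z\|_x,\|z'\|_x<\infty$, there is $\theta\in\Theta_x$ with
\[f(x,z)-f(x,z')=\sum_ya(x,y)\theta(y)\nabla_x(z-z')(y).\]
We write $\B=\B(\gamma,c)$ for the set of generators $Bz(x)=\sum_yb(x,y)\nabla_xz(y)$ with rates $b(x,y)=a(x,y)(1+\theta_x(y))$, where $\theta_x\in\Theta_x$ for each $x$.
\end{definition}

This is a condition of the type used by Royer \cite{Royer}; compare also \cite{AC}. In \cite{CH}, a driver with Lipschitz constant $c$ is called strictly balanced when the particular choice
\begin{equation}\label{eq:CHtheta}
\theta=\frac{f(x,z)-f(x,z')}{\|\nabla_x(z-z')\|_x^2}\,\nabla_x(z-z')
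\end{equation}
exceeds $\gamma-1$ on all possible jumps, for a constant $\gamma>0$, and balanced when it exceeds $-1$. Thus Definition \ref{def:class} covers all the drivers in the theorem of \cite{CH}. Our class is larger, and it is the class to which our necessity statements refer. Unless otherwise stated, $\gamma$ and $c$ are fixed and all drivers are of class $(\gamma,c)$.

For $B\in\B$, the total rate $b(x)$ is at most $\bar a(x):=a(x)+c\sqrt{a(x)}$. The set $\Theta_x$ is convex and weakly compact in $L^2(a(x,\cdot))$, so we may define the sublinear operator
\[Gz(x)=\max_{B\in\B}Bz(x),\qquad z\in\D.\]
The following properties hold because the rows of $B$ can be chosen separately.
\begin{enumerate}[(P1)]
\item For $z,z'\in\D$ there is $B\in\B$ with $Hz-Hz'=B(z-z')$, and so $Hz-Hz'\le G(z-z')$. Conversely, this inequality characterises Hamiltonians, as the values $Bw(x)$ fill the interval $[-G(-w)(x),Gw(x)]$. In particular, $z\mapsto Bz+g$ and $z\mapsto Gz+g$ are Hamiltonians for any function $g$.
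\item If $z$ attains its maximum at $x$, then $Gz(x)\le0$.
\item $|Hz(x)-Hz'(x)|\le(\sqrt{a(x)}+c)\|\nabla_x(z-z')\|_x$. Hence, if $z_n\to z$ pointwise and $\sup_n|z_n|\in\D$, then $Hz_n\to Hz$ pointwise.
\item If $0\le h\in\D$, then $c\|h\|_x\le Gh(x)+\bar a(x)h(x)$. (Take $\theta=ch/\|h\|_x$, or $\theta=0$ if $\|h\|_x=0$.)
\end{enumerate}
We write $P^B_x$ and $E^B_x$ for the chain with generator $B$ started at $x$, and omit $B$ when $B=A$.

\begin{lemma}\label{lem:regular}
Every $B\in\B$ is irreducible and non-explosive.
\end{lemma}
\begin{proof}
The rates $a$ and $b$ have the same zeros. By Girsanov's theorem, the density of $P^B_x$ with respect to $P_x$, up to time $t\wedge\sigma_n$, is the stochastic exponential of a martingale whose predictable quadratic variation grows at rate at most $c^2$. Its second moment is therefore at most $e^{c^2t}$. Hence $P^B_x(\sigma_n\le t)^2\le e^{c^2t}P_x(\sigma_n\le t)\to0$.
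\end{proof}

We shall often use Dynkin's formula, $E^B_xz(X_\sigma)=z(x)+E^B_x\int_0^\sigma Bz(X_s)ds$. It holds for stopping times $\sigma\le t\wedge\sigma_n$ whenever the series defining $Bz$ converge absolutely, in particular for $z\in\D$.

\section{Discounted and finite-horizon BSDEs}\label{sec:disc}

Our estimates come from the maximum principle. We first construct a barrier, and use it to solve equations on finite sets.

\begin{lemma}\label{lem:xi}
Given a finite set $F$ and $R>0$, there is $\xi:\X\to[0,1]$, positive on $F$, such that
\begin{equation}\label{eq:xi}
\xi(x_0)=1,\qquad G(-\xi)\le-R\xi\quad\text{off }x_0.
\end{equation}
\end{lemma}
\begin{proof}
Let $d(x)$ be the least number of jumps leading from $x$ to $x_0$. Enlarge $F$ so that it contains $x_0$, and so that each $x\in F\setminus\{x_0\}$ has a successor $x'\in F$ with $a(x,x')>0$ and $d(x')=d(x)-1$. Put $\xi=\eta^{d}\bone_F$, with $0<\eta<1$. For any $B\in\B$ we have $B\xi\ge0=R\xi$ off $F$. On $F\setminus\{x_0\}$,
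\[B\xi(x)\ge\big(\gamma(x)a(x,x')/\eta-\bar a(x)\big)\xi(x),\]
so any sufficiently small $\eta$ will do.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $F$ be finite and $\alpha\ge0$, with $x_0\notin F$ if $\alpha=0$.
\begin{enumerate}[(i)]
\item If $u,u'\in\D$ satisfy $Hu-\alpha u\ge Hu'-\alpha u'$ on $F$ and $u\le u'$ off $F$, then $u\le u'$.
\item There is a function $u$, vanishing off $F$, with $Hu=\alpha u$ on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (P1), $w=u-u'$ satisfies $Bw\ge\alpha w$ on $F$, for some $B\in\B$. If $\sup w>0$, it is attained at some $x\in F$, where $Bw(x)\le0$. Then $\alpha=0$, and the maximum is also attained at each $y$ with $a(x,y)>0$. Repeating this, we find that it is attained at $x_0\notin F$, a contradiction.

(ii) There is a bounded $w\ge0$ with $Gw-\alpha w\le-|g|$ on $F$. Indeed, take a large constant if $\alpha>0$, and a large multiple of $1-\xi$ if $\alpha=0$. The inequality persists when $w$ is replaced by $w\bone_F$. For $r=\alpha+\max_F\bar a$, the map $u\mapsto u+r^{-1}(Hu-\alpha u)\bone_F$ on functions vanishing off $F$ is continuous, and preserves order by (P1). It decreases $w$ and increases $-w$, so the iterates of $w$ decrease to a fixed point.
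\end{proof}

\begin{definition}
A \emph{Lyapunov function} is a function $W\in\D$ with $W\ge1$, $W\to\infty$ and $GW\to-\infty$. We put $K=\sup(GW)^+$, and write $u\in o(W)$ if $|u|-\eps W$ is bounded above for each $\eps>0$.
\end{definition}

The next assumption is in force for the rest of this section. Its second part holds for every bounded cost.

\begin{assumption}\label{ass}
$W$ is a Lyapunov function, and $|g|+\eps GW\to-\infty$ for each $\eps>0$. We put $K_\eps=\sup(|g|+\eps GW)^+$.
\end{assumption}

The discounted BSDE is (\ref{eq:EBSDE}) with $\alpha Y_s$ in place of $\lambda$. Its Markovian solutions are the solutions of $Hv=\alpha v$.

\begin{lemma}\label{lem:disc}
For each $\alpha\in\,]0,1]$ there is a unique $v_\alpha\in o(W)$ with $Hv_\alpha=\alpha v_\alpha$. There are constants $C$ and $C_\eps$, independent of $\alpha$, such that for every $\eps>0$
\begin{equation}\label{eq:discbound}
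|\alpha v_\alpha(x_0)|\le C,\qquad |v_\alpha-v_\alpha(x_0)|\le\eps W+C_\eps.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Uniqueness.} The difference $u$ of two solutions satisfies $\alpha u\le Gu$. Let $x$ maximise $u-\eps W$. Then $\alpha u(x)\le G(u-\eps W)(x)+\eps GW(x)\le\eps K$. Thus $u-\eps W\le\eps K/\alpha$ everywhere, and $u\le0$. The same applies to $-u$.

\textbf{Existence.} By (P1), $w=\eps W+K_\eps/\alpha$ satisfies $Hw\le\alpha w$ and $H(-w)\ge-\alpha w$. The solutions on $\X_n$ given by Lemma \ref{lem:dirichlet} therefore lie between $-w$ and $w$, for every $\eps$. A subsequence converges pointwise, and by (P3) its limit $v_\alpha\in o(W)$ is a solution. Taking $\eps=1$ gives the first bound, with $C=W(x_0)+K_1$.

\textbf{The second bound.} Let $u$ be either of $\pm(v_\alpha-v_\alpha(x_0))$, so that $Gu\ge\alpha u-|g|-C$. Choose a finite set $F$ outside which $\eps GW<-|g|-C$, and take $\xi$ from Lemma \ref{lem:xi}. For $k$ large, independently of $\alpha$,
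\begin{equation}\label{eq:barrier}
w=\eps W+k(1-\xi)\quad\text{satisfies}\quad Gw<-|g|-C\quad\text{off }x_0.
\end{equation}
The function $u-w$ attains its maximum, at $x$ say. If this maximum were positive, we would have $x\ne x_0$ and $u(x)>0$. Then $Gu(x)\le Gw(x)<-|g(x)|-C$, a contradiction. So $u\le\eps W+k$.
\end{proof}

For a function $\Phi$ on $\X^2$ whose sections lie in $\D$, put
\[G_2\Phi(x,y)=G[\Phi(\cdot,y)](x)+G[\Phi(x,\cdot)](y).\]
This operator is also sublinear and satisfies (P2).

\begin{lemma}\label{lem:parabolic}
Let $L$ be $G$ or $G_2$, and let $w(t,\cdot)$, $0\le t\le T$, be functions in its domain which are pointwise $C^1$ in $t$. Suppose that $w(0,\cdot)\le0$, that $w(t,\cdot)\le0$ outside a finite set independent of $t$, and that $\partial_tw\le Lw$ wherever $w>0$. Then $w\le0$.
\end{lemma}
\begin{proof}
Otherwise $e^{-t}w$ has a positive maximum, at some time $t>0$. There $\partial_tw\ge w>0\ge Lw$.
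\end{proof}

\begin{lemma}\label{lem:finite}
For $\phi\in o(W)$, there is a unique $u:[0,\infty[\,\times\X\to\bR$ which is $C^1$ in $t$, has $\sup_{t\le T}|u(t,\cdot)|\in o(W)$ for each $T$, and satisfies
\[\partial_tu=Hu,\qquad u(0,\cdot)=\phi.\]
\end{lemma}
\begin{proof}
Let $u_n$ solve this equation on $\X_n$, with $u_n=\phi$ off $\X_n$. This is a finite system of ordinary differential equations with Lipschitz coefficients. If $|\phi|\le\eps W+C_\eps$, Lemma \ref{lem:parabolic} gives $|u_n|\le\eps W+C_\eps+K_\eps t$. By (P3), $\partial_tu_n(t,x)$ is then bounded for fixed $x$, uniformly in $n$ and locally uniformly in $t$. The Arzel\`a--Ascoli theorem gives a limit $u$ along a subsequence. By (P3), $u$ satisfies the integrated equation and $Hu$ is continuous in $t$. For uniqueness, apply Lemma \ref{lem:parabolic} to $u-u'-\eps(W+Kt)$.
\end{proof}

The processes $Y_t=u(T-t,X_t)$ and $Z_t=u(T-t,\cdot)$ solve the BSDE on $[0,T]$ with driver $f$ and terminal value $\phi(X_T)$.

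\section{Stable families of chains}\label{sec:stable}

We recall some standard facts (see \cite[Chapter 3]{Norris}). For $B\in\B$, let
\[\nu^B_t=\frac1t\int_0^tP^B_{x_0}(X_s\in\cdot)\,ds.\]
If $B$ is positive recurrent, $\nu_t^B$ converges in $\ell_1$ to its invariant law $\pi_B$, which is strictly positive. Otherwise $\nu^B_t\to0$ pointwise. In the first case, the nonnegative solutions of the balance equations $\sum_x\mu(x)b(x,y)=\mu(y)b(y)$ are exactly the multiples of $\pi_B$. These equations give $\pi_B(x)\gamma(x)a(x,y)\le\pi_B(y)\bar a(y)$. Following a path from $x$ to $x_0$, we obtain constants $C_x$, independent of $B$, with
\begin{equation}\label{eq:harnack}
\pi_B(x)\le C_x\pi_B(x_0).
\end{equation}
Dynkin's formula at $t\wedge\sigma_n$, with $n\to\infty$, shows that for $r$ bounded above,
\begin{equation}\label{eq:foster}
0\le h\in\D,\quad Bh\le r\qquad\Longrightarrow\qquad\liminf_{t\to\infty}\nu^B_t(r)\ge0.
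\end{equation}

We call $u\in\D$ \emph{harmonic} if $u(x_0)=0$ and $Gu=0$ off $x_0$. If every $B\in\B$ is recurrent, then every bounded harmonic function is zero. To see this, choose $B$ with $Bu=Gu$ and stop the chain at $\tau$.

\begin{definition}
The family $\B$ is \emph{stable} if each of its members is positive recurrent and their invariant laws are tight, that is, $\sup_{B\in\B}\pi_B(\X\setminus\X_n)\to0$.
\end{definition}

For $\psi:\X\to[0,\infty[$, let $h_n[\psi]$ solve $Gh=-\psi$ on $\X_n\setminus\{x_0\}$ and vanish elsewhere. By Lemma \ref{lem:dirichlet}, it exists, is nonnegative, and increases with $n$ and with $\psi$. Put $h[\psi]=\lim_nh_n[\psi]$. If $h[\psi]\in\D$, then $Gh[\psi]=-\psi$ off $x_0$, by (P3).

\begin{lemma}\label{lem:potential}
If every $B\in\B$ is positive recurrent and $m:=\sup_B\pi_B(\psi)/\pi_B(x_0)$ is finite, then $h[\psi]\in\D$.
\end{lemma}
\begin{proof}
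Write $h_n=h_n[\psi]$ and $h=h[\psi]$, and choose $B$ with $Bh_n=Gh_n$. As $h_n$ has finite support, the balance equations give $\pi_B(Bh_n)=0$. Since $Bh_n\ge0$ off $\X_n$, it follows that $\pi_B(x_0)Gh_n(x_0)\le\pi_B(\psi)$. Thus $Gh_n\le m$ on $\X_n$. By (P4) and monotone convergence, $c\|h\|_x\le m+\bar a(x)h(x)$. If $h(x)$ is finite, so therefore are $\|h\|_x$ and each $h(y)$ with $a(x,y)>0$. We conclude from $h(x_0)=0$ and irreducibility.
\end{proof}

\begin{theorem}\label{thm:lyap}
The family $\B$ is stable if and only if a Lyapunov function exists.
\end{theorem}
\begin{proof}
Given $W$, put $\psi=K-GW$, so that $0\le\psi\to\infty$. By (\ref{eq:foster}), $\limsup_t\nu^B_t(\psi)\le K$. Hence each $B$ is positive recurrent with $\pi_B(\psi)\le K$, and $\B$ is stable.

Conversely, choose $k_j\uparrow\infty$ with $\sup_B\pi_B(\X\setminus\X_{k_j})\le2^{-j}$, and put $\psi=\sum_j\bone_{\X\setminus\X_{k_j}}$. Then $\psi\to\infty$ and $\sup_B\pi_B(\psi)<\infty$. Tightness and (\ref{eq:harnack}) give $\inf_B\pi_B(x_0)>0$. So $h[\psi]\in\D$ by Lemma \ref{lem:potential}.

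To obtain a function tending to infinity we add escape probabilities, as in \cite{MSZ}. Let $e_n$ satisfy $Ge_n=0$ on $\X_n\setminus\{x_0\}$, with $e_n(x_0)=0$ and $e_n=1$ off $\X_n$. It exists by Lemma \ref{lem:dirichlet}, applied to the Hamiltonian $z\mapsto G(z+\bone_{\X\setminus\X_n})$. By comparison $0\le e_{n+1}\le e_n\le1$, and so $Ge_n\le0$ off $x_0$. The limit of $e_n$ is bounded and harmonic, hence zero. Choose $n_j\uparrow\infty$ with $e_{n_j}(x)+\|e_{n_j}\|_x\le2^{-j}$ for $x\in\X_j$. Then
\[W=1+h[\psi]+\sum_{j\ge1}e_{n_j}\]
lies in $\D$, and $W\ge j$ off $\X_{n_j}$. By sublinearity and (P3), $GW\le-\psi$ off $x_0$.
\end{proof}

The next lemma reduces stability to the vanishing of certain harmonic functions.

\begin{lemma}\label{lem:test}
Let $0\le h\in\D$ satisfy $Gh\le-1$ off $x_0$. Then every $B\in\B$ is positive recurrent. If, in addition, zero is the only harmonic function $u$ with $0\le u\le h$, then $\B$ is stable.
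\end{lemma}
\begin{proof}
By (\ref{eq:foster}), $\liminf_t\nu^B_t(x_0)>0$, which proves the first claim. Let $\psi_k=\bone_{\X\setminus\X_k}$ and $u_k=h[\psi_k]$. By comparison, $0\le u_{k+1}\le u_k\le h$. By (P3), the limit of $u_k$ is harmonic, so it is zero, and $Gu_k(x_0)\to0$. As $Gu_k(x_0)\ge0$, we have $Bu_k\le Gu_k(x_0)-\psi_k$ on all of $\X$, for each $B\in\B$. Now (\ref{eq:foster}) gives $\pi_B(\X\setminus\X_k)\le Gu_k(x_0)$.
\end{proof}

\subsection{Bounded rates}

We now show that tightness comes for free if there is room to increase $c$. A nonzero $u$ in Lemma \ref{lem:test} would give a nonnegative martingale which is absorbed at zero. We rule this out by slightly accelerating its upward jumps.

\begin{theorem}\label{thm:bounded}
Suppose that the rates are bounded and that, for some $c'>c$, every member of $\B'=\B(\gamma,c')$ is positive recurrent. Then $\B(\gamma,c)$ is stable.
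\end{theorem}
\begin{proof}
\textbf{Mean return times.} We claim that $\sup_{B\in\B'}1/\pi_B(x_0)<\infty$. Bounds of this kind go back to Fisher \cite{Fisher}, and we use the convexity of the set of invariant measures, as in Borkar \cite{Borkar}.

If the claim fails, there are $B_j\in\B'$, with coefficients $\theta^j_x$, such that $\mu_j=\pi_{B_j}/\pi_{B_j}(x_0)$ has mass at least $2^j$. The measure $\mu=\sum_{j\ge1}2^{-j}\mu_j$ has infinite mass, but is finite at each point by (\ref{eq:harnack}). The coefficients
\[\theta_x=\frac1{\mu(x)}\sum_{j\ge1}2^{-j}\mu_j(x)\theta^j_x\]
define a member $B$ of $\B'$, because the sets of allowed coefficients are closed, bounded and convex. As $\mu(x)b(x,y)=\sum_j2^{-j}\mu_j(x)b_j(x,y)$, the measure $\mu$ solves the balance equations for $B$. It is therefore a multiple of $\pi_B$, a contradiction.

Lemma \ref{lem:potential}, applied to $\B'$ with $\psi=1$, now gives $0\le h\in\D$ with $B'h\le-1$ off $x_0$ for all $B'\in\B'$.

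\textbf{Harmonic functions.} Let $u$ be harmonic for $\B=\B(\gamma,c)$, with $0\le u\le h$. By Lemma \ref{lem:test}, it suffices to show that $u=0$. Choose $B\in\B$ with $Bu=Gu$, and put
\[b'(x,y)=b(x,y)\big(1+\eps\bone_{\{u(y)>u(x)\}}\big).\]
This increases each $\theta_x$ by a function of norm at most $\eps(\sqrt{a(x)}+c)$. The rates are bounded, so $B'\in\B'$ for some $\eps>0$. With $r(x)=\sum_yb'(x,y)(u(y)-u(x))^+$, we have $B'u=\frac{\eps}{1+\eps}r$ off $x_0$. Dynkin's formula at $\tau_n=\tau\wedge n\wedge\sigma_n$ gives
\begin{equation}\label{eq:upward}
u(x)+\frac\eps{1+\eps}E^{B'}_x\int_0^{\tau_n}r(X_s)ds=E^{B'}_xu(X_{\tau_n})\le E^{B'}_xh(X_{\tau_n})\le h(x).
\end{equation}
Hence $E^{B'}_x\int_0^\tau r(X_s)ds<\infty$. This is the expected sum of the upward jumps of $u(X)$ up to time $\tau$, so $\sup_{t\le\tau}u(X_t)$ is integrable. Since $B'$ is recurrent, almost surely $X_{\tau_n}=x_0$ for large $n$. By (\ref{eq:upward}) and dominated convergence, $u(x)\le\lim_nE^{B'}_xu(X_{\tau_n})=0$.
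\end{proof}

\subsection{Uniformly and geometrically ergodic chains}

Here the rates are arbitrary, and our hypotheses concern the unperturbed chain alone. Write $\tau_F$ for the hitting time of a set $F$, and define
\[\delta(A)=\sup\Big\{\delta\ge0:\ \text{for some finite }F\ne\emptyset,\ \sum_ya(x,y)E_y[e^{\delta\tau_F}]<\infty\ \text{for all }x\Big\}.\]
We use the classical descriptions by hitting times (see \cite[Chapter 6]{Anderson}): $X$ is uniformly ergodic if and only if $\sup_xE_x[\tau]<\infty$, and geometrically ergodic if and only if $\delta(A)>0$. For $\beta\in[0,1]$, let
\[\kappa(\beta)=\int_0^1\frac{1-s}{1-s(1-\beta)}\,ds.\]
Then $\kappa(0)=1$, $\kappa(1)=1/2$, and $\kappa(\beta)=(1-\beta+\beta\log\beta)/(1-\beta)^2$ for $0<\beta<1$.

\begin{theorem}\label{thm:criteria}
The family $\B$ is stable in each of the following cases.
\begin{enumerate}[(i)]
\item $X$ is uniformly ergodic and $\gamma_*>0$. In this case, for every $R>0$, (\ref{eq:xi}) has a solution $\xi\le1$ with $\inf\xi>0$.
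\item $\kappa(\gamma_*)c^2<\delta(A)$. In this case there are $\rho>0$ and a Lyapunov function $W$ with $GW\le-\rho W$ outside a finite set.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The function $m(x)=E_x[\tau]$ is bounded, and $Am=-1$ off $x_0$. Minimising over $s\in\bR$ shows that, for $\theta\ge\gamma_*-1$,
\[(1+\theta)(e^s-1)-s\ge\log(1+\theta)-\theta\ge-\frac{\theta^2}{2\gamma_*}.\]
Let $\xi=e^{-km}$, with $k=R+c^2/(2\gamma_*)$. Take $s=-k\nabla_xm(y)$ and $\theta=\theta_x(y)$, multiply by $a(x,y)$ and sum over $y$. For $x\ne x_0$ and $B\in\B$, this gives
\[\frac{B\xi(x)}{\xi(x)}\ge k-\frac{c^2}{2\gamma_*}=R.\]
So (\ref{eq:xi}) holds. Lemma \ref{lem:test} applies to the bounded function $h=(1-\xi)/(R\inf\xi)$. It shows first that every $B$ is recurrent, so that bounded harmonic functions vanish, and then that $\B$ is stable.

(ii) Write $\kappa=\kappa(\gamma_*)$. Choose $\delta>\kappa c^2$ and $F$ as in the definition of $\delta(A)$. For $\X_n\supseteq F$, put
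\[\bar V(x)=E_x[e^{\delta\tau_F}],\qquad V_n(x)=E_x[e^{\delta\tau_F};\,\sigma_n<\tau_F].\]
Conditioning on the first jump gives $A\bar V=-\delta\bar V$ off $F$, and $AV_n=-\delta V_n$ on $\X_n\setminus F$. As $V_n\le\bar V$, with equality off $\X_n$, we have $AV_n\le-\delta V_n$ everywhere off $F$. By dominated convergence, we can choose $n_j\uparrow\infty$ with $V_{n_j}(x)+\sum_ya(x,y)V_{n_j}(y)\le2^{-j}$ on $\X_j$. Then $V=\bar V+\sum_jV_{n_j}$ satisfies
\begin{equation}\label{eq:V}
1\le V\to\infty,\qquad V^{1/2}\in\D,\qquad AV\le-\delta V\quad\text{off }F.
\end{equation}

Choose $p\in\,]0,1/2]$ so small that $q=1/(1-p)$ satisfies $q\kappa c^2<\delta$. Let $\theta>-1$ and $\theta\ge\gamma_*-1$. The left side below is maximised over $r>0$ at $r=(1+\theta)^q$, so by Taylor's formula
\[\begin{split}
(1+\theta)(r^p-1)-p(r-1)&\le(1-p)\big((1+\theta)^q-1-q\theta\big)\\
&=pq\theta^2\int_0^1(1-s)(1+s\theta)^{q-2}ds\le pq\kappa\theta^2.
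\end{split}\]
In the last step we used $(1+s\theta)^{q-2}\le(1-s(1-\gamma_*))^{-1}$, which holds as $-1\le q-2\le0$. Take $r=V(y)/V(x)$ and $\theta=\theta_x(y)$, multiply by $a(x,y)$ and sum over $y$. For $W=V^p\in\D$, we obtain
\[\frac{GW}{W}\le p\Big(\frac{AV}V+q\kappa c^2\Big)\le-p(\delta-q\kappa c^2)\quad\text{off }F.\]
Thus $W$ is a Lyapunov function, and Theorem \ref{thm:lyap} applies.
\end{proof}

\section{Ergodic BSDEs}\label{sec:EBSDE}

Without uniform ergodicity we cannot expect bounded solutions. Some restriction on growth is still needed: for a birth and death chain on $\{0,1,\dots\}$, the equation $Av+g=\lambda$ can be solved recursively for every $\lambda$. We use a form of the transversality condition of average cost control. It holds for all bounded functions, and does not refer to a Lyapunov function.

\begin{definition}
A function $v\in\D$, or a Markovian solution $(v,\lambda)$, is \emph{tempered} if, for each $B\in\B$,
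\[\lim_{t\to\infty}\frac1t\,\sup_{\sigma\le t}E^B_{x_0}|v(X_\sigma)|=0,\]
where the supremum is over stopping times.
\end{definition}

By Dynkin's formula, for bounded $r$,
\begin{equation}\label{eq:tempered}
v\text{ tempered},\quad Bv\ge r\qquad\Longrightarrow\qquad\limsup_{t\to\infty}\nu^B_t(r)\le0.
\end{equation}
If $W$ is a Lyapunov function, then $E^B_{x_0}W(X_\sigma)\le W(x_0)+Kt$ for $\sigma\le t$, by Dynkin's formula and Fatou's lemma. So every function in $o(W)$ is tempered.

\begin{theorem}\label{thm:main}
Let $X$ be any irreducible non-explosive chain, and let $c>0$ and $\gamma:\X\to\,]0,1]$. The following are equivalent.
\begin{enumerate}[(i)]
\item The family $\B(\gamma,c)$ is stable.
\item There is a Lyapunov function $W$.
\item For every driver of class $(\gamma,c)$ with bounded cost, the EBSDE (\ref{eq:EBSDE}) has a tempered Markovian solution.
\end{enumerate}
Suppose these hold, and let $f$ be a driver of class $(\gamma,c)$ whose cost is bounded, or more generally satisfies Assumption \ref{ass}. Then there is exactly one tempered Markovian solution $(v,\lambda)$ with $v(x_0)=0$. Moreover $v\in o(W)$ and, pointwise as $\alpha\downarrow0$,
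\[\alpha v_\alpha\to\lambda,\qquad v_\alpha-v_\alpha(x_0)\to v.\]
\end{theorem}
\begin{proof}
Theorem \ref{thm:lyap} shows that (i) and (ii) are equivalent. Suppose first that they hold.

\textbf{Existence.} By (\ref{eq:discbound}), every sequence $\alpha\downarrow0$ has a subsequence along which $\alpha v_\alpha(x_0)$ converges to some $\lambda$, and $v_\alpha-v_\alpha(x_0)$ converges pointwise to some $v\in o(W)$. Then $\alpha v_\alpha\to\lambda$ pointwise. As $H(v_\alpha-v_\alpha(x_0))=\alpha v_\alpha$, (P3) gives $Hv=\lambda$. This proves (iii). Convergence of the whole family will follow from uniqueness.

\textbf{Uniqueness.} Let $(v',\lambda')$ be another tempered solution with $v'(x_0)=0$. By (P1), $w=v-v'$ satisfies $Bw=\lambda-\lambda'$ for some $B\in\B$. Applying (\ref{eq:tempered}) to $\pm w$ gives $\lambda=\lambda'$. So $Bw=0$, and $B|w|\ge0$ by convexity. If $w\ne0$, irreducibility gives states $x,y$ with $a(x,y)>0$ and $w(x)=0\ne w(y)$. Then $B|w|\ge\eta\bone_{\{x\}}$ for some $\eta>0$. Now (\ref{eq:tempered}) gives $\pi_B(x)=0$, which is false.

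\textbf{Necessity.} Assume (iii). We use two classical theorems. By Schur's theorem, a sequence in $\ell_1$ whose integrals against each bounded function converge is convergent in norm; in particular, weakly compact subsets of $\ell_1$ are norm compact. By James' theorem \cite{James}, a closed bounded convex subset of a Banach space, on which every continuous linear functional attains its supremum, is weakly compact. (James' theorem is put to a similar use for risk measures in \cite{JST}.)

Fix $B\in\B$. For each bounded $g$, (iii) gives a tempered solution of $Bv+g=\lambda$. By (\ref{eq:tempered}), applied to $\pm v$, we have $\nu^B_t(g)\to\lambda$. So the probability vectors $\nu^B_n$ converge in $\ell_1$. They cannot tend to zero pointwise, and $B$ is positive recurrent.

Next, for each bounded $g$, (iii) gives a tempered solution of $Gv+g=\lambda$. Every $B\in\B$ satisfies $B(-v)\ge g-\lambda$, so $\pi_B(g)\le\lambda$ by (\ref{eq:tempered}). If $B$ is chosen with $Bv=Gv$, then $\pi_B(g)=\lambda$. Every $g\in\ell_\infty$ therefore attains its supremum on the closed convex hull of $\{\pi_B:B\in\B\}$ in $\ell_1$. This hull is weakly compact, hence norm compact, hence tight. This proves (i).
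\end{proof}

\begin{remark}
When (i) fails, the proof exhibits a failure which does not depend on our notion of solution. If some $B$ is not positive recurrent, then $\nu^B_T(g)$ has no limit for some bounded $g$. This is $Y_0/T$ for a linear BSDE on $[0,T]$ with terminal value zero. If only tightness fails, then for some bounded $g$ no member of $\B$ maximises the average reward $\pi_B(g)$.
\end{remark}

\begin{corollary}\label{cor:bounded}
Suppose that the rates are bounded. Given $\gamma$, let $c_*\in[0,\infty]$ be the supremum of those $c$ for which every member of $\B(\gamma,c)$ is positive recurrent, with $\sup\emptyset=0$. The conditions of Theorem \ref{thm:main} hold for $c<c_*$ and fail for $c>c_*$.

In particular, they hold for all constant $\gamma$ and all $c$ if and only if every chain with rates $a(x,y)(1+\theta_x(y))$, where $\inf_{x,y}\theta_x(y)>-1$ and $\sup_x\|\theta_x\|_x<\infty$, is positive recurrent.
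\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:bounded} and \ref{thm:main}.
\end{proof}

The ergodic solution also governs BSDEs with a long horizon. For exponentially mixing diffusions this was shown by Hu, Madec and Richou \cite{HMR}. Our proof is an analytic form of the coupling of two independent chains, and needs no rate of mixing.

\begin{theorem}\label{thm:largetime}
Under Assumption \ref{ass}, let $\phi\in o(W)$, let $u$ be as in Lemma \ref{lem:finite}, and let $(v,\lambda)$ be as in Theorem \ref{thm:main}. Then, for each $x$, as $t\to\infty$,
\[u(t,x)-u(t,x_0)\to v(x),\qquad\partial_tu(t,x)\to\lambda,\qquad u(t,x)/t\to\lambda.\]
\end{theorem}
\begin{proof}
Write $o=(x_0,x_0)$. If $\xi:\X\to[0,1]$ satisfies (\ref{eq:xi}) with $R=\bar a(x_0)+1$, then, as $G(-\xi)(x_0)\le\bar a(x_0)$,
\begin{equation}\label{eq:xi2}
G_2(-\xi\otimes\xi)\le-\xi\otimes\xi\quad\text{off }o.
\end{equation}
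Also $GW(x)+GW(y)\le-1$ outside $F^2$, for some finite $F$. Take $\xi$ from Lemma \ref{lem:xi}, for this $F$ and $R$. For $k$ large,
\begin{equation}\label{eq:Lambda}
\Lambda(x,y)=W(x)+W(y)+k\big(1-\xi(x)\xi(y)\big)
\end{equation}
satisfies $G_2\Lambda\le-1$ off $o$.

Let $w=u-\lambda t-v$ and $\Phi(t,x,y)=w(t,x)-w(t,y)$. As $\partial_tw=Hu-Hv$, (P1) gives $-G(-w)\le\partial_tw\le Gw$, and so $\partial_t\Phi\le G_2\Phi$. The function $\Phi_\eps=\Phi-\eps\Lambda$ satisfies the same inequality off $o$. It is negative at $o$, and tends to $-\infty$ on $\X^2$, locally uniformly in $t$. By Lemma \ref{lem:parabolic}, $\Phi_\eps\le C_\eps:=\sup\Phi_\eps(0,\cdot)^+$ at all times. Consequently $\Psi=t\Phi_\eps-C_\eps\Lambda$ satisfies, off $o$,
\[\partial_t\Psi\le C_\eps+G_2(t\Phi_\eps)\le C_\eps+G_2\Psi+C_\eps G_2\Lambda\le G_2\Psi.\]
A second use of Lemma \ref{lem:parabolic} gives $\Psi\le0$. Since $\Phi$ is antisymmetric, $|\Phi|\le(\eps+C_\eps/t)\Lambda$. This proves the first limit, with domination by a multiple of $W$. The second follows from (P3), as $\partial_tu=H(u-u(t,x_0))$, and it implies the third.
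\end{proof}

In the two cases of Theorem \ref{thm:criteria} we can say more. Part (i) below contains the existence and uniqueness theorem of \cite{CH}.

\begin{theorem}\label{thm:exponential}
Let the rates be arbitrary.
\begin{enumerate}[(i)]
\item Suppose $\gamma_*>0$. Every driver with bounded cost has a bounded Markovian solution $(v,\lambda)$ if and only if $X$ is uniformly ergodic. In that case $v$ is unique up to a constant, and any solution $(Y',Z',\lambda')$ of (\ref{eq:EBSDE}) with $Y'$ bounded, Markovian or not, has $\lambda'=\lambda$.
\item Suppose $\kappa(\gamma_*)c^2<\delta(A)$, and let $W$ be as in Theorem \ref{thm:criteria}(ii). Every driver with cost in $o(W)$ has a tempered Markovian solution $(v,\lambda)$, unique up to a constant in $v$, and $v\in o(W)$.
\end{enumerate}
In the uniformly ergodic case, let $\phi$ be bounded and $U=1$. In case (ii), let $\phi\in o(W)$ and $U=W$. Then there are $\ell\in\bR$ and $C,\rho'>0$ such that
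\[|u(t,x)-\lambda t-v(x)-\ell|\le Ce^{-\rho't}U(x)\qquad\text{for all }t,x.\]
\end{theorem}
\begin{proof}
Part (ii) follows from Theorems \ref{thm:criteria} and \ref{thm:main}, since costs in $o(W)$ satisfy Assumption \ref{ass} in this case.

\textbf{Bounded solutions.} Let $X$ be uniformly ergodic, $\gamma_*>0$ and $g$ bounded. The same theorems give a Lyapunov function $W$ and a unique tempered solution, with $v\in o(W)$ and $v(x_0)=0$. We have $G(\pm v)\ge-|g|-|\lambda|$. Take $\xi$ from Theorem \ref{thm:criteria}(i). As $\inf\xi>0$, (\ref{eq:barrier}) holds with $C=|\lambda|$ and a single $k$ for all $\eps\le1$. The argument following (\ref{eq:barrier}) gives $|v|\le\eps W+k$, and so $|v|\le k$.

Conversely, suppose that $Av+g=\lambda$ has a bounded solution for each bounded $g$. As in the proof of necessity in Theorem \ref{thm:main}, $X$ is positive recurrent and $\lambda=\pi_A(g)$. Take $g=\bone_{\{x_0\}}$. Then $Av=\lambda>0$ off $x_0$, and Dynkin's formula gives $E_x[\tau]\le2\sup|v|/\lambda$.

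\textbf{Non-Markovian solutions.} Let $\tilde Y=Y'-v(X)$ and $k\in\bR$. By It\^o's formula, when $X_t=x$ the drift of $e^{k\tilde Y}$ is
\[e^{k\tilde Y_t}\Big(k(\lambda'-\lambda)+\sum_ya(x,y)\big(e^{s(y)}-1-(1+\theta(y))s(y)\big)\Big),\]
where $s=k\nabla_x(Z'_t-v)$ and $\theta\in\Theta_x$. Since
\[e^s-1-(1+\theta)s\ge\theta-(1+\theta)\log(1+\theta)\ge-\theta^2,\]
the sum is at least $-c^2$. If $\lambda'\ne\lambda$, choose $k$ with $k(\lambda'-\lambda)=c^2+1$. The bounded process $e^{k\tilde Y}$ then has drift bounded below by a positive constant, which is impossible.

\textbf{Rate of convergence.} There are $\rho'>0$ and a function $\Lambda'$, bounded above and below by positive multiples of $U(x)+U(y)$, with $G_2\Lambda'\le-\rho'\Lambda'$ off $o$. In the uniformly ergodic case take $\Lambda'=2-\xi\otimes\xi$, with $\inf\xi>0$, and use (\ref{eq:xi2}). In case (ii), $GW(x)+GW(y)\le-\frac\rho2(W(x)+W(y))$ outside a finite set, so (\ref{eq:Lambda}) will serve once $F$ and $k$ are enlarged.

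We use the notation of the proof of Theorem \ref{thm:largetime}, and let $C$ vary from line to line. We have $\Phi(0,\cdot)\le C\Lambda'$. Apply Lemma \ref{lem:parabolic} to $\Phi_\eps-Ce^{-\rho't}\Lambda'$ and let $\eps\downarrow0$. This gives $|w(t,x)-w(t,x_0)|\le Ce^{-\rho't}U(x)$. By (P3), $|\partial_tw(t,x_0)|\le Ce^{-\rho't}$. So $w(t,x_0)$ converges to some $\ell$ at the same rate.
\end{proof}

\begin{remark}\label{rem:L2}
For bounded costs, the martingale $\int v\,dM$ is square integrable on finite intervals, as required in \cite{CH}, in all the cases of Corollary \ref{cor:bounded} and Theorem \ref{thm:exponential}. In each case there is $Q\in\D$ with $Q\ge1$, $|v|\le CQ$ and $A(Q^2)\le CQ^2$. Take $Q=W$ for bounded rates, using (P4); take $Q=1$ when $v$ is bounded; and take $Q=V^{1/2}$ from (\ref{eq:V}) in the geometric case. Now $\|\nabla_xv\|_x^2=A(v^2)(x)-2v(x)Av(x)$, and $|Av(x)|\le C+c\|\nabla_xv\|_x$. Hence
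\[\tfrac12\|\nabla_xv\|_x^2\le A(v^2)(x)+CQ(x)^2.\]
Dynkin's formula and Gronwall's inequality give $E_xQ(X_{t\wedge\sigma_n})^2\le e^{Ct}Q(x)^2$. So $E_x\int_0^{t\wedge\sigma_n}\|\nabla_{X_s}v\|^2_{X_s}ds$ is bounded uniformly in $n$.
\end{remark}

\section{Applications and Examples}\label{sec:examples}

The infinite chains below have state space $\{0,1,2,\dots\}$, with $x_0=0$.

\subsection{Chains which are not uniformly ergodic}

Consider a birth and death chain with death rates $1$ and bounded birth rates $r_n>0$. It is not uniformly ergodic, as $E_n[\tau]\ge n$. The conditions of Theorem \ref{thm:main} hold for all constant $\gamma$ and all $c$ if and only if
\[(r_0r_1\cdots r_{n-1})^{1/n}\to0.\]
Indeed, a perturbation is positive recurrent exactly when
\[\sum_n\prod_{k<n}\frac{b(k,k+1)}{b(k+1,k)}<\infty.\]
Each factor is at most $(r_k+c\sqrt{r_k})/\gamma\le C\sqrt{r_k}$, so sufficiency follows from Corollary \ref{cor:bounded}. If the upper limit of the geometric means exceeds some $\gamma\in\,]0,1[$, then lowering the death rates to $\gamma$ makes the series diverge. Thus the queue with discouraged arrivals, $r_n=1/(n+1)$, satisfies the criterion. The $M/M/1$ queue with $r_n=r<1$ does not, although it is geometrically ergodic and stochastically monotone.

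Next let $a(0,n)=n^{-4}$ and $a(n,n-1)=1$ for $n\ge1$. The return time to $0$ has a polynomial tail, so this chain is not geometrically ergodic. Nevertheless, for constant $\gamma$ and any $B\in\B(\gamma,c)$,
\[\sum_nb(0,n)E^B_n[\tau]\le\frac1\gamma\Big(\sum_nn^{-3}+c\Big(\sum_nn^{-2}\Big)^{1/2}\Big)<\infty.\]
By Corollary \ref{cor:bounded}, the conditions of Theorem \ref{thm:main} hold for all constant $\gamma$ and all $c$.

Finally, the $M/M/\infty$ queue has the unbounded rates $a(n,n+1)=1$ and $a(n,n-1)=n$. For $V(n)=2^n$ we have $AV(n)=(1-n/2)V(n)$, so $\delta(A)=\infty$. Theorem \ref{thm:exponential}(ii) applies for every $c$ and every function $\gamma$.

\subsection{Sharpness of the constant $\kappa$}

Fix a constant $\gamma\in\,]0,1[$, and let $c=1-\gamma$. For an integer $N\ge1$, let $a(n,n+1)=\gamma N$ for $n\ge0$, and $a(n,(n-N)^+)=1$ for $n\ge1$. The function $V(n)=\gamma^{-n/N}$ satisfies $AV=-\delta_NV$ for $n\ge N$, where
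\[\delta_N=1-\gamma-\gamma N(\gamma^{-1/N}-1)\longrightarrow1-\gamma+\gamma\log\gamma=\kappa(\gamma)c^2\qquad(N\to\infty).\]
For large $N$ we have $\delta_N>0$, and optional stopping gives $E_n[e^{\delta_N\tau_F}]\le V(n)$, with $F=\{0,\dots,N-1\}$. Hence $\delta(A)\ge\delta_N$.

Lowering the rate of the downward jumps to $\gamma$ gives a member of $\B(\gamma,c)$. Outside $F$ it is a random walk with bounded steps and mean zero. By Wald's identity its hitting time of $F$ has infinite mean, so it is not positive recurrent, and Theorem \ref{thm:main}(iii) fails. Multiplying all rates by a constant multiplies both $\delta(A)$ and $c^2$ by that constant. Therefore, for each $\gamma\in\,]0,1[$ and each $c>0$, no number smaller than $\kappa(\gamma)$ can be used in Theorem \ref{thm:exponential}(ii). This is so even for stochastically monotone chains with bounded rates.

\subsection{Balanced drivers}

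Let $\X=\{0,1\}$, with both rates equal to $1$, and let
\[f(x,z)=4x+\arctan\big(z(1-x)-z(x)\big)-\big(z(1-x)-z(x)\big).\]
On the only possible jump, the coefficient (\ref{eq:CHtheta}) is a difference quotient of $\arctan$ minus one, and so lies in $]{-1},0]$. Thus $f$ is Lipschitz and balanced in the sense of \cite{CH}, although it is not of class $(\gamma,c)$ for any $\gamma$. With $d=v(1)-v(0)$, a Markovian solution would satisfy $\arctan d=\lambda=4-\arctan d$. This is impossible, as $2>\pi/2$.

The hypothesis $\gamma_*>0$ in Theorem \ref{thm:exponential}(i) is also needed. Let $a(n,n+1)=1$ for $n\ge0$, and $a(n,0)=1$ for $n\ge1$. This chain is uniformly ergodic, with $\delta(A)\ge1$. Take $\gamma(n)=2^{-n}$. Theorem \ref{thm:exponential}(ii) applies for every $c<1$. For $c=1$, however, $\B(\gamma,c)$ contains the transient chain with $b(n,0)=2^{-n}$ and $b(n,n+1)=1$, so Theorem \ref{thm:main}(iii) fails.

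\subsection{Control under rate uncertainty}

Suppose that $\B$ is stable. A control $i$ and a scenario $j$ determine a generator $B^{ij}\in\B$ and a running cost $L^{ij}$, bounded uniformly in $i$ and $j$. By (P1),
\[Hz(x)=\inf_i\sup_j\big\{B^{ij}z(x)+L^{ij}(x)\big\}\]
is a Hamiltonian. Let $(v,\lambda)$ be its tempered solution. Feedback rules $i(\cdot)$ and $j(\cdot)$ give a generator $B\in\B$ and a cost $L$, and we claim that
\[\lambda=\inf_{i(\cdot)}\sup_{j(\cdot)}\pi_B(L).\]
Given $i(\cdot)$, we can choose $j(\cdot)$ with $Bv+L\ge\lambda-\eps$. We can also choose $i(\cdot)$ so that $Bv+L\le\lambda+\eps$ for every $j(\cdot)$. The claim follows from (\ref{eq:tempered}). Thus $\lambda$ is the least worst-case average cost, and approximate minimisers in $Hv$ give nearly optimal feedback controls.

\section{Conclusions}\label{sec:conclusion}

Solvability of EBSDEs on a countable chain is equivalent to a property of linear objects, namely tightness of the invariant laws of the perturbed chains. Uniform ergodicity is the further condition which makes the solutions bounded. Geometric ergodicity gives solvability for Lipschitz constants below an explicit and sharp threshold.

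Two questions about the criterion remain. For bounded rates, we have not decided whether positive recurrence of all the perturbed chains implies tightness at the critical value $c=c_*$. For unbounded rates, the acceleration used in Theorem \ref{thm:bounded} may leave every family $\B(\gamma,c')$, and we have not determined whether that theorem still holds.

\end{document}
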